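# Koszul and higher preprojective gradings: a short proof via the Euler derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dramburg and Sandøy showed, under additional hypotheses in the infinite-dimensional case, that a higher preprojective grading on a Koszul or almost Koszul algebra is isomorphic to a cut and has Koszul degree zero part. We give a short, self-contained proof that needs none of the additional hypotheses. The main step is to take the Euler derivation of the Koszul grading, keep its component of preprojective degree zero, and diagonalise it.

## 1. Results

Throughout, $k$ is a field of characteristic zero and $R$ is a unital associative $k$-algebra. As in [DS], all algebra gradings are nonnegative and have finite-dimensional components. We consider two gradings
$$R=\bigoplus_{i\ge0}R_i=\bigoplus_{j\ge0}W_j,$$
and call $i$ the *degree* and $j$ the *weight*. The gradings are *compatible* if $R=\bigoplus_{i,j}(R_i\cap W_j)$. Put
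$$S=R_0,\qquad J=R_{>0},\qquad A=W_0 .$$

Suppose that $S$ is semisimple. The grading $R_\bullet$ is called:

* *standard* if $R$ is generated by $R_0$ and $R_1$, so that $J^m=R_{\ge m}$ for all $m\ge 0$;
* *Koszul* if $S=R/J$ has a graded projective resolution whose $r$-th term is generated in degree $r$;
* *$(p,q)$-Koszul*, or *almost Koszul* [BBK], if $R_{>p}=0$ and there is a graded exact sequence $0\to S'\to P_q\to\dots\to P_0\to S\to0$. Here $p,q\ge1$, each $P_r$ is projective and generated in degree $r$, and $S'$ is concentrated in degree $p+q$.

Koszul and almost Koszul gradings are standard, because $J/J^2\cong\operatorname{Tor}_1^R(S,S)$ is then concentrated in degree $1$.

The grading $W_\bullet$ is *higher preprojective* if $A$ is $n$-hereditary and $(R,W_\bullet)$ is isomorphic to
$$\Pi_{n+1}(A)=T_A\operatorname{Ext}^n_A(\operatorname{Hom}_k(A,k),A),$$
graded by tensor degree. We use only two consequences: $\operatorname{gl.dim}A\le n$, and $W_j=W_1^{\,j}$ for $j\ge1$. Such a grading is a *cut* of $R_\bullet$ if

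1. $R_1=(R_1\cap W_0)\oplus(R_1\cap W_1)$, and
2. the algebra $W_0$ is generated by $R_0$ and $R_1\cap W_0$, and the $W_0$-bimodule $W_1$ is generated by $R_1\cap W_1$.

**Theorem A.** *Let $A$ be $n$-hereditary, and let $R_\bullet$ be a Koszul or almost Koszul grading of $R=\Pi_{n+1}(A)$.*

*(a) Some automorphism of $R$ carries the higher preprojective grading to a cut of $R_\bullet$.*

*(b) If $R_\bullet$ is Koszul, or $(p,q)$-Koszul with $q\ge n$, then $A$ has a Koszul grading.*

We deduce this from a statement that involves no homological algebra.

**Theorem B.** *Let $R_\bullet$ be a standard grading and $W_\bullet$ any grading of $R$. Then some automorphism of $R$ carries $W_\bullet$ to a grading compatible with $R_\bullet$.*

### Previous results

Grant and Iyama [GI] proved that if an $n$-hereditary algebra $A$ is Koszul, then $\Pi_{n+1}(A)$ is $(p,n+1)$-Koszul in the $n$-representation finite case and Koszul in the $n$-representation infinite case. Dramburg and Sandøy [DS, Theorems 4.3, 5.16, 5.17] obtained Theorem A, for $k$ algebraically closed of characteristic zero, in three cases:

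* **(i)** $A$ is $n$-representation finite and $R_\bullet$ is $(p,n+1)$-Koszul.
* **(ii)** $A$ is $n$-representation infinite with acyclic quiver, $R_\bullet$ is Koszul, $R_1$ is generated by nilpotent elements, and $R_0$ is basic.
* **(iii)** As in (ii), with "$R_0$ is basic" replaced by "$R_0\subseteq A$".

Theirs is the only proof I know. It compares the graded simple modules of the two gradings, using $n$-almost split sequences and the no-loop theorem. It then argues through Yoneda algebras that $A$ is Koszul, and builds a second (almost) Koszul grading on $R$ by [GI]. In case (ii) this grading is identified with the first by Gaddis's isomorphism theorem [G]. Case (iii) also needs graded Morita theory.

Gaddis's theorem extends one of Bell and Zhang [BZ]. Recently Dramburg [D] extended it further: over any field, two standard gradings of an algebra are isomorphic. This does not apply to a preprojective grading, whose weight zero part is generally not semisimple.

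### What is new

We reverse the order of the argument. We first make the gradings compatible, by linear algebra, and then read off the cut and the Koszulity of $A$. None of the results just listed is used, and one proof covers all three cases.

The proof also removes the hypotheses of acyclicity, nilpotent generation, basicness and $R_0\subseteq A$. Thus Theorem A(a) answers [DS, Question 2.24] in full. Theorem B answers [D, Question 6.6] in characteristic zero when one of the two gradings has semisimple degree zero part.

### Sources of the ideas

Describing gradings by derivations that act as the identity on generators modulo products is familiar from Carnot algebras; see Cornulier [C]. Taking the weight zero component is the usual averaging over a torus. Proposition 3 adapts the change of augmentation in [BZ, G, D]. In particular, when both gradings are standard, the decomposition (4) below is proved in [D], by an induction that we replace with initial ideals. Passing to the weight zero part of a minimal resolution is also used in [DS], following [MM].

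## 2. The Euler derivation

In Sections 2 and 3, $R_\bullet$ is standard and $W_\bullet$ is arbitrary.

**Proposition 1.** *Theorem B holds if $J$ is homogeneous for $W_\bullet$.*

*Proof.* Let $\delta$ be the derivation that acts on $R_i$ as multiplication by $i$. Since $J^i=R_{\ge i}$, we have $(\delta-i)J^i\subseteq J^{i+1}$. Let $\pi_j$ be the projection onto $W_j$, and put
$$D=\sum_j\pi_j\,\delta\,\pi_j .$$
Then $D$ preserves each $W_j$. It is a derivation, since for $x\in W_j$ and $y\in W_l$,
$$D(xy)=\pi_{j+l}\big(\delta(x)y+x\delta(y)\big)=D(x)y+xD(y).$$
By hypothesis, each $\pi_j$ preserves each power of $J$. As $D-i=\sum_j\pi_j(\delta-i)\pi_j$, it follows that
$$(D-i)J^i\subseteq J^{i+1}\qquad(i\ge0).\tag{1}$$

Fix $j$. Since $W_j$ is finite-dimensional, $W_j\cap J^m=0$ for some $m\ge 1$. By (1), the operator $(D-m+1)\cdots(D-1)D$ maps $W_j$ into $W_j\cap J^m=0$. The scalars $0,\dots,m-1$ are distinct in $k$, so $D$ is diagonalisable on $W_j$. Writing $E_i=\ker(D-i)$, we obtain
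$$R=\bigoplus_{i,j\ge0}(E_i\cap W_j),\qquad E_iE_l\subseteq E_{i+l}.\tag{2}$$

Let $0\ne x\in E_i$, and let $l$ be maximal with $x\in J^l$. By (1), $(i-l)x\in J^{l+1}$, so $l=i$. Each $J^m$ is $D$-stable, hence is the sum of its intersections with the $E_i$. Therefore $J^m=\bigoplus_{i\ge m}E_i$. In particular, $E_i$ and $R_i$ are both complements of $J^{i+1}$ in $J^i$.

Define a linear bijection $\varphi\colon R\to R$ by sending $x\in E_i$ to the unique element of $R_i$ congruent to $x$ modulo $J^{i+1}$. For $x\in E_i$ and $y\in E_l$, the element $\varphi(x)\varphi(y)\in R_{i+l}$ is congruent to $xy$ modulo $J^{i+l+1}$, so it equals $\varphi(xy)$. Thus $\varphi$ is an algebra automorphism. Applying it to (2) gives $R=\bigoplus_{i,j}(R_i\cap\varphi(W_j))$. ∎

## 3. Making $J$ homogeneous

Let $N=\operatorname{rad}A\oplus W_{>0}$. This ideal is homogeneous for $W_\bullet$.

**Lemma 2.** *We have $R=S\oplus N$, $\ R=A+J$ and $A\cap J=\operatorname{rad}A$.*

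*Proof.* Let $e\in N$ be idempotent. Its weight zero component is an idempotent in $\operatorname{rad}A$, so it vanishes. Then $e=e^m\in W_{\ge m}$ for all $m\ge 1$, so $e=0$. Every ideal of the semisimple algebra $S$ is generated by an idempotent, so $S\cap N=0$.

Since $A$ is finite-dimensional, $A\cap J^m=0$ for large $m$. So the ideal $A\cap J$ of $A$ is nilpotent and lies in $\operatorname{rad}A$. Hence
$$\dim S\le\dim R/N=\dim A/\operatorname{rad}A\le\dim A/(A\cap J)\le\dim R/J=\dim S .$$
All three inequalities are therefore equalities, which gives the three claims. ∎

In cases (i) and (ii) we already have $J=N$. In case (i), $R$ is finite-dimensional and both ideals equal $\operatorname{rad}R$. In case (ii), $R/N\cong S$ has no nonzero nilpotent elements. The nilpotent generators of $J$ therefore lie in $N$, and the two ideals have the same codimension. A reader interested only in these cases can go directly to Section 4.

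In general $J\neq N$: consider $k[x]$ with $x$ of degree one and $x+1$ of weight one. A translation corrects this.

**Proposition 3.** *There is an automorphism $\psi$ of $R$ with $\psi(J)=N$.*

*Proof.* For an ideal $I$, let
$$\operatorname{in}(I)=\bigoplus_{d\ge 0}\ R_d\cap(I+R_{<d})$$
be the span of the top-degree components of its elements. We need two elementary facts.

* We have $\operatorname{in}(I)^m\subseteq\operatorname{in}(I^m)$, by multiplying top components.
* Any homogeneous vector space complement $C$ of $\operatorname{in}(I)$ is a complement of $I$. Indeed, $C\cap I=0$ by looking at top components, and $R=C+I$ by induction on the degree. In particular, $I$ and $\operatorname{in}(I)$ have the same codimension.

Define $\operatorname{in}_W(I)$ in the same way using weights; the same two facts hold. Lemma 2 says that
$$\operatorname{in}(N)=J,\qquad \operatorname{in}_W(J)=N .$$
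Consequently, for every $m$,
$$J^m\subseteq\operatorname{in}(N^m),\qquad N^m\subseteq\operatorname{in}_W(J^m).\tag{3}$$
The first inclusion gives $\operatorname{codim}N^m\le\operatorname{codim}J^m<\infty$, and the second gives the reverse inequality. Hence $\operatorname{in}(N^m)=J^m=R_{\ge m}$, and so
$$R=R_{<m}\oplus N^m.\tag{4}$$

For $x\in R_m$, let $\psi(x)$ be the unique element of $N^m$ with $\psi(x)-x\in R_{<m}$, and extend linearly. For $x\in R_m$ and $y\in R_l$, the product $\psi(x)\psi(y)$ lies in $N^{m+l}$ and in $xy+R_{<m+l}$, so it equals $\psi(xy)$. The map $\psi$ is unitriangular on each $R_{\le m}$, hence bijective. Finally, $\psi(J)\subseteq N$, and these ideals have the same finite codimension. ∎

**Proof of Theorem B.** The ideal $J=\psi^{-1}(N)$ is homogeneous for the grading $\psi^{-1}(W_\bullet)$. Apply Proposition 1 to that grading. ∎

## 4. Proof of Theorem A

Let $W_\bullet$ be the higher preprojective grading. By Theorem B, after applying an automorphism we may assume that
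$$R=\bigoplus_{i,j}R_{i,j},\qquad R_{i,j}=R_i\cap W_j.$$
This replaces $A=W_0$ by an isomorphic algebra. For $j>0$, Lemma 2 gives $R_{0,j}\subseteq S\cap N=0$. Hence $S=R_{0,0}$ and $W_1\subseteq J$.

**(a)** For $j\ge2$ we have $W_j=W_1^{\,j}\subseteq J^2$, so $R_1=R_{1,0}\oplus R_{1,1}$. This is the first condition for a cut. It follows that $R$ is spanned by $S$ and by products of elements of $R_{1,0}\cup R_{1,1}$. The weight of such a product is its number of factors from $R_{1,1}$. Taking weights $0$ and $1$ gives the second condition.

**(b)** We show that the grading $A=\bigoplus_iR_{i,0}$, whose degree zero part is $S$, is Koszul.

Let $M$ be an $\mathbb N^2$-graded $R$-module. Since $S$ is semisimple and lies in bidegree $(0,0)$, there is a bigraded $S$-submodule $V$ with $M=V\oplus JM$. The multiplication map $R\otimes_SV\to M$ is surjective, by induction on the degree, and its kernel lies in $J\otimes_SV$. Starting from $M=S$ and repeating with the kernel, we obtain an $\mathbb N^2$-graded projective resolution
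$$\cdots\to R\otimes_SV^{(1)}\to R\otimes_SV^{(0)}\to S\to0 .$$

Let $U^{(r)}$ be the weight zero part of $V^{(r)}$. All weights are nonnegative, so the weight zero part of this resolution is
$$\cdots\to A\otimes_SU^{(1)}\to A\otimes_SU^{(0)}\to S\to0.\tag{5}$$
This is a graded projective resolution over $A$. The differentials of the two resolutions have images in $J\otimes_SV^{(r)}$ and $(A\cap J)\otimes_SU^{(r)}$ respectively. Therefore, as spaces graded by degree,
$$\operatorname{Tor}^A_r(S,S)\cong U^{(r)}\subseteq V^{(r)}\cong\operatorname{Tor}^R_r(S,S).$$

If $R_\bullet$ is Koszul, the right-hand side is concentrated in degree $r$ for every $r$. If $R_\bullet$ is $(p,q)$-Koszul with $q\ge n$, the same holds for $r\le q$, while the left-hand side vanishes for $r>q$ because $\operatorname{gl.dim}A\le n$. In both cases the $r$-th term of (5) is generated in degree $r$ for every $r$. Thus $A$ is Koszul. ∎

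## 5. Remarks

None of these remarks is needed for the proofs.

**1. Invariance of Koszulity.** Let $k$ be algebraically closed, and let $A$ and $B$ be $n$-representation infinite with $\Pi_{n+1}(A)\cong\Pi_{n+1}(B)$ as ungraded algebras. By Theorem A(b) and the result of [GI] quoted above, $A$ is Koszul if and only if $B$ is. This includes the application to $n$-APR tilting in [DS].

**2. Uniqueness of standard gradings.** If both gradings are standard and compatible, the argument of Section 4 gives $W_j\subseteq J^j$, so $R_{i,j}=0$ for $i<j$. By symmetry the two gradings coincide. So Theorem B also reproves the uniqueness theorems of [BZ, G, D] in characteristic zero.

**3. Why we grade $A$ first.** The argument in [DS] uses its Corollary 2.7, which infers a Koszul grading on a finite-dimensional algebra from generation of its Yoneda algebra in degrees $0$ and $1$. This inference requires a standard grading to be known already. For example, let $Q$ consist of two otherwise disjoint paths $ab$ and $cde$ with a common source and a common target, and let $B=kQ/(ab-cde)$. Then $B$ has global dimension $2$, and the degree two part of its Yoneda algebra is spanned by the product of the classes of $a$ and $b$. However, $B$ is not isomorphic to its associated graded algebra $kQ/(ab)$: the five-dimensional indecomposable projective has simple socle only over $B$. So $B$ has no standard grading. In our proof, Theorem B supplies the grading on $A$ before Koszulity is considered.

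**4. The condition on $q$.** In [DS], $q=n+1$. Some restriction is necessary in Theorem A(b). Let $A$ be the path algebra of $1\to2\to3\to4$ modulo the path of length three. It is $2$-representation finite and is not Koszul. Yet $\Pi_3(A)$ is the path algebra of the oriented four-cycle modulo all paths of length three, which is $(2,1)$-Koszul.

## References

Numbered statements in [D] and [DS] refer to the arXiv versions.

[BBK] S. Brenner, M. C. R. Butler and A. D. King, *Periodic algebras which are almost Koszul*, Algebr. Represent. Theory 5 (2002).

[BZ] J. Bell and J. J. Zhang, *An isomorphism lemma for graded rings*, Proc. Amer. Math. Soc. 145 (2017); arXiv:1509.08812.

[C] Y. Cornulier, *Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups*, Bull. Soc. Math. France 144 (2016), 693–744.

[D] D. Dramburg, *Isomorphisms of graded semiconnected algebras*, arXiv:2609.03288 (2026).

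[DS] D. Dramburg and M. H. Sandøy, *On compatibility of Koszul- and higher preprojective gradings*, arXiv:2411.13283 (2024).

[G] J. Gaddis, *Isomorphisms of graded path algebras*, Proc. Amer. Math. Soc. 149 (2021); arXiv:1712.01650.

[GI] J. Grant and O. Iyama, *Higher preprojective algebras, Koszul algebras, and superpotentials*, Compos. Math. 156 (2020).

[MM] H. Minamoto and I. Mori, *The structure of AS-Gorenstein algebras*, Adv. Math. 226 (2011).
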